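\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\Hess}{\mathrm D^2}
\newcommand{\oZ}{\mathrm Z}
\newcommand{\bZ}{\bar{\mathrm Z}}
\newcommand{\oY}{\mathrm Y}
\newcommand{\bY}{\bar{\mathrm Y}}
\newcommand{\oV}{\mathrm V}
\newcommand{\oM}{\mathrm M}
\newcommand{\oH}{\mathrm H}
\renewcommand{\d}{\,\mathrm d}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Gram}{Gram}
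\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}

\title{The Hadwiger Theorem on $k$-Convex\\ and Plurisubharmonic Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $k\le n/2$ we classify the continuous, rotation invariant valuations on $k$-convex functions on $\Rn$ that are unchanged when an affine function is added. They are integrals of radial densities with respect to Hessian measures mixed with the fundamental solution. For $n/2<k<n$ exactly one further degree of homogeneity occurs: precisely in this range, the $(k+1)$-Hessian is a weakly continuous distribution on $k$-convex functions. We also obtain additive kinematic formulas and a Hadwiger theorem on continuous plurisubharmonic functions.

\bigskip
\noindent{\bf 2020 AMS subject classification:} 52B45 (26B25, 31C45, 32W20, 35J60, 52A22)\\
{\bf Keywords:} valuation, Hadwiger theorem, $k$-convex function, Hessian measure, weak continuity, plurisubharmonic function, kinematic formula
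\end{abstract}

\section{Introduction and Statement of Results}

Let $n\ge2$. By Hadwiger's theorem \cite{Hadwiger}, the intrinsic volumes span the space of continuous, rigid motion invariant valuations on convex bodies in $\Rn$. Colesanti, Ludwig, and Mussnig found the counterpart of this result on the space $\Conv(\Rn;\R)$ of finite convex functions, equipped with locally uniform convergence.

A real-valued map $\oZ$ on a class $\cC$ of functions on $\Rn$ is a \emph{valuation} if
$$\oZ(u\vee v)+\oZ(u\wedge v)=\oZ(u)+\oZ(v)$$
whenever $u$, $v$, their pointwise maximum $u\vee v$, and their pointwise minimum $u\wedge v$ belong to $\cC$. It is \emph{dually epi-translation invariant} if $\oZ(u+\ell)=\oZ(u)$ for affine functions $\ell$, and \emph{rotation invariant} if $\oZ(u\circ\vartheta^{-1})=\oZ(u)$ for $\vartheta\in\SO(n)$. We write $\MA$ for the mixed Monge--Amp\`ere measure and $u[j]$ for $j$ copies of the argument $u$. The following theorem was proved in \cite{CLM1}, and this form of it is \cite[Theorem 2.6]{CLM3}. Other proofs are given in \cite{CLM4,KnoerrSing}.

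\begin{theorem}[Colesanti, Ludwig, Mussnig]\label{thm:clm}
The continuous, dually epi-translation and rotation invariant valuations on $\Conv(\Rn;\R)$ are precisely the maps
$$v\mapsto\sum_{j=0}^n\int_{\Rn}\alpha_j(|x|)\d\MA(v[j],|\cdot|[n-j];x)$$
with $\alpha_0,\ldots,\alpha_n\in C_c([0,\infty))$.
\end{theorem}

Convex functions are one end of a scale of cones whose other end consists of the subharmonic functions. Let $\sigma_j(A)$ be the $j$th elementary symmetric function of the eigenvalues of a symmetric matrix $A$, and let $1\le k\le n$. A function $u\in C^2(\Rn)$ is \emph{$k$-convex} if $\sigma_j(\Hess u)\ge0$ for $1\le j\le k$. In general, $u\colon\Rn\to[-\infty,\infty)$ is $k$-convex if it is locally a decreasing limit of such functions. We denote by $\Phi^k$ the cone of $k$-convex functions $u\not\equiv-\infty$ and give it the topology of $L^1_{\rm loc}(\Rn)$. Thus $\Phi^1$ consists of the subharmonic functions and $\Phi^n=\Conv(\Rn;\R)$.

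Trudinger and Wang \cite{TW2,TW3} proved that $\sigma_k(\Hess u)\d x$ extends to a weakly continuous measure on $\Phi^k$. Its polarization is the \emph{mixed $k$-Hessian measure} $\mu_k(u_1,\ldots,u_k;\cdot)$. This raises the question whether Hessian measures account for all invariant valuations on $\Phi^k$, as they do for $k=n$. To our knowledge, no classification of valuations on $\Phi^k$ was known for any $k<n$. We show that the answer is affirmative for $k\le n/2$ and negative for $n/2<k<n$.

\medskip

The role of $|x|$ is taken by the \emph{fundamental solution} $G\in\Phi^k$, given by
$$G(x)=g(|x|),\qquad g(r)=\begin{cases}r^{2-n/k}/(2-n/k)&\text{if }k\ne n/2,\\ \log r&\text{if }k=n/2.\end{cases}$$
Let $\kappa_n$ be the volume of the closed unit ball $B^n$. For $0\le j\le k$, $\alpha\in C_c([0,\infty))$, and $u\in\Phi^k$ we set
$$\oM_j(u;\cdot)=\frac{1}{\binom nk\kappa_n}\,\mu_k(u[j],G[k-j];\cdot),\qquad
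\oV_{j,\alpha}(u)=\int_{\Rn}\alpha(|x|)\d\oM_j(u;x).$$

\begin{theorem}\label{thm:main}
Let $1\le k\le n/2$. A map $\oZ\colon\Phi^k\to\R$ is a continuous, dually epi-translation and rotation invariant valuation if and only if
$$\oZ=\oV_{0,\alpha_0}+\cdots+\oV_{k,\alpha_k}$$
for some $\alpha_0,\ldots,\alpha_k\in C_c([0,\infty))$. The number $\alpha_0(0)$ and the functions $\alpha_1,\ldots,\alpha_k$ are determined by $\oZ$.
\end{theorem}

The restriction on $k$ is necessary. For $k>n/2$, weak continuity reaches one step further than in the theorem of Trudinger and Wang, although $\sigma_{k+1}(\Hess u)$ has no sign on $\Phi^k$.

\begin{theorem}\label{thm:weak}
Let $1\le k<j\le n$. The map $u\mapsto\sigma_j(\Hess u)$ extends from $\Phi^k\cap C^\infty(\Rn)$ to a weakly continuous map from $\Phi^k$ to the distributions on $\Rn$ if and only if $j=k+1$ and $k>n/2$. In this case, for every $\zeta\in C_c^2(\Rn)$,
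$$\oH_\zeta(u)=\int_{\Rn}\zeta\,\sigma_{k+1}(\Hess u)\d x$$
extends to a continuous, dually epi-translation invariant valuation on $\Phi^k$.
\end{theorem}

For example, $\det\Hess u$ is a well-defined distribution for every $2$-convex function $u$ on $\R^3$. Distributional $j$-Hessians are known to exist on the Besov space $B^{2-2/j}_{j,j}$ (see \cite{TuChen}). This does not cover Theorem~\ref{thm:weak}, since for $j\ge3$ even the convex function $|x_1|$ does not belong locally to that space.

\begin{theorem}\label{thm:large}
Let $n/2<k\le n$. Every continuous, dually epi-translation and rotation invariant valuation $\oZ$ on $\Phi^k$ is of the form
$$\oZ=\oV_{0,\alpha_0}+\cdots+\oV_{k,\alpha_k}+\oY$$
with $\alpha_0,\ldots,\alpha_k\in C_c([0,\infty))$, where $\oY=0$ if $k=n$ or if $\oZ$ is non-negative. For $k<n$ there is a radial, compactly supported distribution $\zeta$ such that $(-\Delta)^{n/(2k)}\zeta$ is a continuous function and
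$$\oY(u)=\langle\zeta,\sigma_{k+1}(\Hess u)\rangle$$
for smooth $u\in\Phi^k$. Conversely, all $\alpha_j\in C_c([0,\infty))$ and all radial $\zeta\in C^2_c(\Rn)$ occur.
\end{theorem}

The case $k=n$ is Theorem~\ref{thm:clm}, which we do not use. For $n/2<k<n$ our description is incomplete in one respect: we do not determine the exact regularity of $\zeta$, which lies between the two conditions just stated.

\medskip

Hug, Mussnig, and Ulivelli \cite[Theorem 1.4]{HMU} derived an additive kinematic formula for convex functions from Theorem~\ref{thm:clm}. It is the case $k=n$ of the next result. Integration over compact groups and spheres is always with respect to the invariant probability measure.

\begin{theorem}\label{thm:kin}
If $1\le k\le n$, $0\le j\le k$, and $\alpha\in C_c([0,\infty))$, then
$$\int_{\SO(n)}\oV_{j,\alpha}(u+v\circ\vartheta^{-1})\d\vartheta
=\sum_{i=0}^j\binom ji\int_{\Rn}\!\int_{\Rn}\alpha(\max\{|x|,|y|\})\d\oM_{j-i}(v;y)\d\oM_i(u;x)$$
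for $u,v\in\Phi^k$.
\end{theorem}

Finally, we turn to the cone $\cP^n$ of real-valued continuous plurisubharmonic functions on $\C^n$. We equip it with locally uniform convergence, because the complex Monge--Amp\`ere operator is not continuous in $L^1_{\rm loc}$. Alesker \cite{Alesker05,Alesker19} used this operator to construct valuations on convex bodies and convex functions, and unitarily invariant valuations on \emph{convex} functions were studied by Knoerr \cite{KnoerrU1,KnoerrU2}. With $dd^c=\frac i\pi\partial\bar\partial$, consider the measures
$$\oM_j^\C(u;\cdot)=(dd^cu)^j\wedge(dd^c\log|z|)^{n-j}$$
on $\C^n\setminus\{o\}$, defined as in \cite{BT}. Let $A_j$ be the set of continuous functions $\alpha$ on $(0,\infty)$ with bounded support such that $\alpha(r)=O(|\log r|^j)$ as $r\to0^+$.

\begin{theorem}\label{thm:psh}
A map $\oZ\colon\cP^n\to\R$ is a continuous, $\SU(n)$ invariant valuation with $\oZ(u+h)=\oZ(u)$ for all $u\in\cP^n$ and all pluriharmonic $h$ if and only if there are $c\in\R$ and $\alpha_j\in A_j$ such that
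$$\oZ(u)=c+\sum_{j=1}^n\int_{\C^n\setminus\{o\}}\alpha_j(|z|)\d\oM^\C_j(u;z)$$
for $u\in\cP^n$. The constant and the densities are determined by $\oZ$.
\end{theorem}

Our proofs show that an invariant homogeneous valuation is determined by its values on the truncations of the fundamental solution. For convex functions, the corresponding test functions were introduced in \cite{CLM1}, and the maximum in Theorem~\ref{thm:kin} was found with their help in \cite{HMU}. We also use the distributions that Goodey and Weil \cite{GW} attached to valuations. Their version for convex functions, and the idea of computing their Fourier--Laplace transform by restriction to subspaces, are due to Knoerr \cite{KnoerrSupp,KnoerrPW}.

\section{Preliminaries}

The polarization of $\sigma_j$ is
\begin{equation}\label{eq:kron}
\sigma_j(A_1,\ldots,A_j)=\frac1{j!}\sum\delta^{i_1\ldots i_j}_{l_1\ldots l_j}(A_1)_{i_1l_1}\cdots(A_j)_{i_jl_j},
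\end{equation}
where $\delta$ is the generalized Kronecker symbol. Since $\delta$ is alternating, for smooth $f_2,\ldots,f_j$ the symmetric matrix field $S$ defined by $\tr(SA)=\sigma_j(A,\Hess f_2,\ldots,\Hess f_j)$ is divergence free. Moreover, $j!\,\sigma_j(\xi_1\otimes\xi_1,\ldots,\xi_j\otimes\xi_j)$ is the Gram determinant $\Gram(\xi_1,\ldots,\xi_j)$.

For $\lambda\in\Rn$ we write $\sigma_j(\lambda)$ for the elementary symmetric function, and $(\lambda|i)$ for $\lambda$ with its $i$th entry removed. Let $\Gamma_k=\{\lambda:\sigma_1(\lambda),\ldots,\sigma_k(\lambda)\ge0\}$. For $\lambda\in\Gamma_k$ and $l<k$ we have $\sigma_l(\lambda|i)\ge0$ (see \cite[(2.3)]{TW2}). By G\aa rding's inequality \cite{Garding}, $\sigma_k(A_1,\ldots,A_k)\ge0$ if all $A_i$ have eigenvalues in $\Gamma_k$.

The cone $\Phi^k$ is closed under sums, maxima, and mollification, and two of its elements that agree almost everywhere are equal; see \cite[Section 2]{TW2}. We always use non-negative radial mollifiers. Parts (a), (b), and (c) below are contained in Theorem 1.1, Theorems 3.1 and 4.1, and Theorem 2.7 of \cite{TW2}, respectively.

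\begin{lemma}\label{le:tw}
\begin{itemize}
\item[(a)] There is a weakly continuous map from $\Phi^k$ to the non-negative Radon measures on $\Rn$ that sends $u\in\Phi^k\cap C^2(\Rn)$ to $\sigma_k(\Hess u)\d x$.
\item[(b)] Let $B$ be a centered ball and let $u\in\Phi^k\cap C^2(\Rn)$ satisfy $|u|\le M$ on $3B$. The integrals over $2B$ of $\sigma_l(\Hess u)$ for $l\le k$ and, if $n/2<k<n$, of $|\nabla u|^2\sigma_{k-1}(\Hess u)$ are bounded in terms of $n$, $B$, and $M$.
\item[(c)] If $k>n/2$, then the elements of $\Phi^k$ are continuous and convergent sequences in $\Phi^k$ converge locally uniformly.
\end{itemize}
\end{lemma}

By polarization and approximation, $\mu_k(u_1,\ldots,u_k;\cdot)$ is non-negative, symmetric, and additive and positively homogeneous in each argument. It is weakly continuous on $(\Phi^k)^k$.

If $f(x)=\phi(|x|)$ is smooth, then $\Hess f$ has the eigenvalue $\phi''$ and the $(n-1)$-fold eigenvalue $\phi'/r$. Integration and polarization give
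\begin{equation}\label{eq:radial}
\int_{rB^n}\sigma_j(\Hess f_1,\ldots,\Hess f_j)\d x=\binom nj\kappa_n\,r^{n-j}\phi_1'(r)\cdots\phi_j'(r)
\end{equation}
for smooth $f_i(x)=\phi_i(|x|)$. For $t>0$, define $u_t\in\Phi^k$ by
$$u_t=(G-g(t))\vee0.$$
Since $r^{n-k}g'(r)^k=1$, mollification and \eqref{eq:radial} show that $\oM_0(u;\cdot)$ is the Dirac measure at the origin $o$. They also show that for $1\le j\le k$ the measure $\oM_j(u_t;\cdot)$ is the uniform probability measure on the sphere of radius $t$. In particular,
\begin{equation}\label{eq:retrieve}
\oV_{j,\alpha}(u_t)=\alpha(t).
\end{equation}

A map $\oZ$ is \emph{homogeneous of degree $j$} if $\oZ(tu)=t^j\oZ(u)$ for $t\ge0$. We need the following two facts about convex functions \cite[Theorems 4 and 5]{CLMdec}.

\begin{lemma}\label{le:clm}
Let $\oZ$ be a continuous, dually epi-translation invariant valuation on $\Conv(\R^N;\R)$. Then $t\mapsto\oZ(tv)$, $t\ge0$, is a polynomial of degree at most $N$ for every $v$. If $\oZ$ is homogeneous of degree $N$, then there is $\varphi\in C_c(\R^N)$ such that $\oZ(v)=\int\varphi\det\Hess v\d x$ for convex $v\in C^2(\R^N)$.
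\end{lemma}

\section{Polarization and Locality}\label{se:general}

In this section $\cC$ is either $\Phi^k$, with $N=n$, or $\cP^n$, with $N=2n$. In both cases $\cC$ contains $\Conv(\R^N;\R)$, sums and maxima are continuous operations on $\cC$, and the mollifications of $u\in\cC$ converge to $u$ in $\cC$. We write $\Val(\cC)$ for the space of continuous, dually epi-translation invariant valuations on $\cC$, and $\Val_j(\cC)$ for those that are homogeneous of degree $j$.

Let $f\in C^\infty(\R^N)$ and let $B$ be a centered ball. There is a smooth convex function $v$ such that
\begin{equation}\label{eq:convexify}
f+v\text{ is convex},\qquad v(x)=|x|^2\sup\nolimits_{2B}\|\Hess f\|\quad\text{for }x\in B.
\end{equation}
Indeed, add to this quadratic function a term $\chi(|x|^2)$ that vanishes on $B$, where $\chi$ is convex and non-decreasing and $2\chi'(|x|^2)\ge\|\Hess f(x)\|$ outside $2B$. In particular, the subspace $\cC-\cC$ of $L^1_{\rm loc}(\R^N)$ contains $C^\infty(\R^N)$.

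\begin{lemma}\label{le:determined}
If $\oZ\in\Val(\cC)$ vanishes on convex functions, then $\oZ=0$.
\end{lemma}
\begin{proof}
Let $w\in\cC$ be smooth. The map $v\mapsto\oZ(w+v)$ is a continuous, dually epi-translation invariant valuation on $\Conv(\R^N;\R)$. Choose a convex $v$ such that $w+v$ is convex. By Lemma~\ref{le:clm}, $t\mapsto\oZ(w+tv)$ is a polynomial on $[0,\infty)$. It vanishes for $t\ge1$, and hence $\oZ(w)=0$. Smooth functions are dense in $\cC$, so $\oZ=0$.
\end{proof}

\begin{lemma}\label{le:polar}
We have $\Val(\cC)=\bigoplus_{j=0}^N\Val_j(\cC)$. For $j\ge1$ and $\oZ\in\Val_j(\cC)$ there is a symmetric $j$-linear form $\bZ$ on $\cC-\cC$, continuous on $\cC^j$, with $\oZ(u)=\bZ(u[j])$ for $u\in\cC$. It vanishes if one argument is affine. There are a centered ball $B$ and $c>0$ such that
\begin{equation}\label{eq:bounds}
|\bZ(w_1,\ldots,w_j)|\le c\prod_{i=1}^j\sup\nolimits_B|w_i|,\qquad
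|\bZ(f_1,\ldots,f_j)|\le c\prod_{i=1}^j\|f_i\|_{C^2(2B)}
\end{equation}
for continuous $w_i\in\cC$ and for $f_i\in C^\infty(\R^N)$.
\end{lemma}
\begin{proof}
Choose $c_{ji}$ such that $p(t)=\sum_{i,j=0}^Nc_{ji}\,p(i)\,t^j$ for all polynomials $p$ of degree at most $N$. For $\oZ\in\Val(\cC)$ put $\oZ_j(u)=\sum_ic_{ji}\oZ(iu)$. For fixed $t\ge0$, the valuation $u\mapsto\oZ(tu)-\sum_jt^j\oZ_j(u)$ vanishes on convex functions by Lemma~\ref{le:clm}, and thus on $\cC$ by Lemma~\ref{le:determined}. This gives the decomposition.

Let $\oZ\in\Val_j(\cC)$. Applying the decomposition to the valuations $\oZ(\cdot+w)$ with $w\in\cC$, we see that $\oZ(t_1w_1+\cdots+t_mw_m)$ is a polynomial of degree at most $N$ in each $t_i\ge0$. It is therefore a polynomial in $(t_1,\ldots,t_m)$, and it is homogeneous of degree $j$. Consequently,
\begin{equation}\label{eq:polar}
\bZ(w_1,\ldots,w_j)=\frac1{j!}\sum_{I\subseteq\{1,\ldots,j\}}(-1)^{j-|I|}\,\oZ\Big(\sum_{i\in I}w_i\Big)
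\end{equation}
is additive and positively homogeneous in each argument and extends multilinearly to $\cC-\cC$. Formula \eqref{eq:polar} shows that $\bZ$ is continuous and vanishes on affine arguments. Continuity at $(0,\ldots,0)$ and homogeneity give the first estimate in \eqref{eq:bounds}. The second follows by writing $f_i=(f_i+v_i)-v_i$ with $v_i$ as in \eqref{eq:convexify}.
\end{proof}

The formulas in this proof show that $\oZ_j$ and $\bZ$ inherit from $\oZ$ invariance under a linear group, and also invariance under the addition of pluriharmonic functions.

\begin{lemma}\label{le:local}
Let $j\ge2$.
\begin{itemize}
\item[(a)] Let $\oZ\in\Val_j(\cC)$ and let $f,h\ge0$ be differences of continuous elements of $\cC$ with $fh=0$. Then $\bZ(f,h,w_3,\ldots,w_j)=0$ for all $w_i\in\cC$.
\item[(b)] Let $\bY$ be a symmetric $j$-linear form on $\cC-\cC$ that is continuous on $\cC^j$. Suppose there is a ball $B$ such that $\bY(f_1,\ldots,f_j)=0$ for all smooth $f_i$ with $f_1f_2=0$ on $B$. Then $u\mapsto\bY(u[j])$ is a valuation on $\cC$.
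\end{itemize}
\end{lemma}
\begin{proof}
(a) Choose $w\in\cC$ with $w+f,w+h\in\cC$, and let $u=w+rw'$ with $w'\in\cC$ and $r\ge0$. For $s,t\in[0,1]$, the functions $u+sf$ and $u+th$ belong to $\cC$, with minimum $u$ and maximum $u+sf+th$. The coefficient of $str^{j-2}$ in the valuation identity gives $\bZ(f,h,w'[j-2])=0$. Now polarize in $w'$.

(b) Let $u,v,w_3,\ldots,w_j\in\cC$ be smooth and $\varepsilon>0$. The functions $u\vee(v-\varepsilon)-u$ and $(u-\varepsilon)\vee v-v$ have disjoint supports. So the product of sufficiently fine mollifications of them vanishes on $B$. Removing the mollification and letting $\varepsilon\to0$, we get
$$\bY(a,b,w_3,\ldots,w_j)=0,\qquad a=u\vee v-u,\quad b=u\vee v-v.$$
By approximation, this holds for all $u,v,w_i\in\cC$. If $u\wedge v\in\cC$, put $m=u\vee v$, so that $u=m-a$, $v=m-b$, and $u\wedge v=m-a-b$. In the expansion of
$$\bY(m[j])+\bY((m-a-b)[j])-\bY((m-a)[j])-\bY((m-b)[j])$$
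only terms containing both $a$ and $b$ remain, and these vanish.
\end{proof}

For $j=1$ the conclusion of (b) is automatic. We now extend $\bZ$ multilinearly to complex-valued smooth functions. For $\xi\in\C^N$ let $e_\xi(x)=\exp(\sum_l\xi_lx_l)$, and put
$$F(\xi_1,\ldots,\xi_j)=\bZ(e_{\xi_1},\ldots,e_{\xi_j}).$$

\begin{lemma}\label{le:fourier}
Let $j\ge1$ and $\oZ\in\Val_j(\cC)$. The function $F$ is entire, and its values at real arguments determine $\oZ$. It vanishes on linearly dependent real vectors. If $c=(c_{il})$ is a complex $j\times j$ matrix with $\sum_ic_{il}=1$ for all $l$, then
\begin{equation}\label{eq:covariance}
F\Big(\sum\nolimits_lc_{1l}\xi_l,\ldots,\sum\nolimits_lc_{jl}\xi_l\Big)=\det(c)^2\,F(\xi_1,\ldots,\xi_j).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:bounds}, $F$ is entire. Its derivatives at the origin give $\bZ$ on polynomials, hence on smooth functions, and hence on $\cC$.

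For a linear map $L\colon\R^N\to\R^m$, the map $v\mapsto\oZ(v\circ L)$ is a continuous, dually epi-translation invariant valuation of degree $j$ on $\Conv(\R^m;\R)$. By Lemma~\ref{le:clm} it is zero if $m<j$. This proves the claim about dependent vectors.

It suffices to verify \eqref{eq:covariance} for real $\xi_l$ and $c$. Take $Lx=(\langle\xi_1,x\rangle,\ldots,\langle\xi_j,x\rangle)$ and the function $\varphi\in C_c(\R^j)$ given by Lemma~\ref{le:clm}. If $c_1,\ldots,c_j$ are the rows of $c$, then the left side of \eqref{eq:covariance} equals
$$\bZ(e_{c_1}\circ L,\ldots,e_{c_j}\circ L)=\frac{\det(c)^2}{j!}\int_{\R^j}\varphi(y)\,e^{y_1+\cdots+y_j}\d y.$$
Compare this with the case where $c$ is the identity matrix.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Throughout this section $1\le k\le n$ is arbitrary. First note that $\oV_{j,\alpha}$ is a rotation invariant element of $\Val_j(\Phi^k)$. Indeed, its polarization is continuous. On smooth functions it is a constant multiple of
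$$\lim_{\varepsilon\to0}\int_{\Rn}\alpha(|x|)\,\sigma_k(\Hess f_1,\ldots,\Hess f_j,\Hess G_\varepsilon[k-j])\d x,$$
where $G_\varepsilon$ are the mollifications of $G$. This gives the invariance properties. It also gives the hypothesis of Lemma~\ref{le:local}(b), because on an open set where $f_1f_2=0$, at each point one of $\Hess f_1$ and $\Hess f_2$ vanishes.

\begin{lemma}\label{le:gram}
If $1\le j\le n$ and $\oZ\in\Val_j(\Phi^k)$ is rotation invariant, then there is an even entire function $\psi$ such that
\begin{equation}\label{eq:gram}
F(\xi_1,\ldots,\xi_j)=\Gram(\xi_1,\ldots,\xi_j)\,\psi(|\xi_1+\cdots+\xi_j|)
\end{equation}
for $\xi_1,\ldots,\xi_j\in\Rn$.
\end{lemma}
\begin{proof}
Both sides vanish on dependent vectors. For independent vectors, \eqref{eq:covariance} shows that $F/\Gram$ depends only on their span $E$ and their sum $\xi$. The group $\SO(n)$ acts transitively on the pairs $(E,\xi)$ with $\xi\in E$ of given length, so the quotient is a function $\psi(|\xi|)$. If $b_1,\ldots,b_j$ are orthonormal, then the entire function $s\mapsto F(sb_1-b_2-\cdots-b_j,b_2,\ldots,b_j)$ vanishes at $0$ and equals $s^2\psi(|s|)$ for real $s\neq0$. Hence $\psi$ extends to an even entire function.
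\end{proof}

\begin{proposition}\label{pr:templates}
Let $1\le j\le n$ and let $\oZ\in\Val_j(\Phi^k)$ be rotation invariant. Then
\begin{equation}\label{eq:max}
\bZ(u_{t_1},\ldots,u_{t_j})=\oZ(u_{\max\{t_1,\ldots,t_j\}})
\end{equation}
for $t_1,\ldots,t_j>0$. If $\oZ(u_t)=0$ for all $t>0$, then $\oZ=0$.
\end{proposition}
\begin{proof}
For $s\le t$, the function $f=u_t-u_s+g(t)-g(s)$ is non-negative and vanishes outside $tB^n$, while $u_t$ vanishes on $tB^n$. By Lemma~\ref{le:local}(a), $\bZ(u_s,u_t,\ldots)=\bZ(u_t,u_t,\ldots)$. Repeating this step gives \eqref{eq:max}.

Assume that $\oZ(u_t)=0$ for all $t$. By \eqref{eq:max}, $\oZ$ vanishes on all functions $c_0+\sum_ic_iu_{t_i}$ with $c_0\in\R$ and $c_i\ge0$ for $i\ge1$. For $s>0$ consider the radial convex function
$$f_s(x)=\int_{\mathbb S^{n-1}}e_{s\xi}(x)\d\xi=\phi(|x|).$$
Both $\phi'$ and $1/g'$ are non-negative and non-decreasing, so $\phi$ is a convex, non-decreasing function of $g$. Interpolate this function piecewise linearly and extend the interpolant by a constant to the left of the first node. This shows that $f_s$ is a locally uniform limit of functions of the above form. Thus $\oZ(f_s)=0$.

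On the other hand, if $\psi(s)=\sum_la_ls^{2l}$, then \eqref{eq:bounds} and \eqref{eq:gram} give
$$\oZ(f_s)=\sum_{l=0}^\infty a_l\,s^{2j+2l}\int_{(\mathbb S^{n-1})^j}\Gram(\xi_1,\ldots,\xi_j)\,|\xi_1+\cdots+\xi_j|^{2l}\d(\xi_1,\ldots,\xi_j).$$
All these integrals are positive. Hence $\psi=0$, and $\oZ=0$ by Lemma~\ref{le:fourier}.
\end{proof}

\begin{corollary}\label{cor:low}
If $1\le j\le k$ and $\oZ\in\Val_j(\Phi^k)$ is rotation invariant, then $\oZ=\oV_{j,\alpha}$ for a unique $\alpha\in C_c([0,\infty))$.
\end{corollary}
\begin{proof}
Put $\alpha(t)=\oZ(u_t)=\oZ(G\vee g(t))$ for $t>0$ and $\alpha(0)=\oZ(G)$. This function is continuous, since $G\vee g(t)\to G$ in $L^1_{\rm loc}$ as $t\to0^+$. It has bounded support by \eqref{eq:bounds}, since $u_t=0$ on $tB^n$. Now apply Proposition~\ref{pr:templates} to $\oZ-\oV_{j,\alpha}$ and use \eqref{eq:retrieve}.
\end{proof}

It remains to treat the degrees $j>k$.

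\begin{lemma}\label{le:zeta}
If $1\le j\le n$ and $\oZ\in\Val_j(\Phi^k)$ is rotation invariant, then there is a radial, compactly supported distribution $\zeta$ such that
\begin{equation}\label{eq:zeta}
\bZ(f_1,\ldots,f_j)=\langle\zeta,\sigma_j(\Hess f_1,\ldots,\Hess f_j)\rangle
\end{equation}
for all $f_i\in C^\infty(\Rn)$.
\end{lemma}
\begin{proof}
Let $q(x)=|x|^2/2$ and $T(f)=\bZ(f,q[j-1])$. This is a radial distribution with compact support, and $T(1)=0$. Define $c>0$ by $\sigma_j(A,I[j-1])=c\tr A$, and let $\zeta$ be the Newtonian potential with $c\Delta\zeta=T$. It is radial, and by the mean value property and $T(1)=0$ it has compact support.

Apply $\frac12\Delta_{\xi_i}$ at $\xi_i=o$ to \eqref{eq:gram} for $i=2,\ldots,j$. The Gram determinant is a quadratic form in each $\xi_i$, so all derivatives fall on it. We obtain $T(e_\xi)=j!\,c\,|\xi|^2\psi(|\xi|)$, and therefore $\langle\zeta,e_\xi\rangle=j!\,\psi(|\xi|)$. By \eqref{eq:gram}, formula \eqref{eq:zeta} holds for exponentials. Differentiation gives it for polynomials, and these are dense in $C^\infty(\Rn)$.
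\end{proof}

\begin{lemma}\label{le:blowup}
Let $k<j\le n$, $\varphi\in C_c^\infty(\Rn)$, and $I_\varepsilon(\varphi)=\int\varphi\,\sigma_j(\Hess G_\varepsilon)\d x$.
\begin{itemize}
\item[(a)] If $j=k+1$ and $k>n/2$, then $I_\varepsilon(\varphi)\to c\,(-\Delta)^{n/(2k)}\varphi(o)$ as $\varepsilon\to0$, where $c=c(n,k)>0$.
\item[(b)] In all other cases, $|I_\varepsilon(\varphi)|\to\infty$ whenever $\Delta\varphi(o)\ne0$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $G_\varepsilon(x)=g_\varepsilon(|x|)$, and let $\bar\varphi(r)$ be the mean of $\varphi$ over the sphere of radius $r$. By \eqref{eq:radial} and integration by parts,
$$I_\varepsilon(\varphi)=-\binom nj\kappa_n\int_0^\infty\bar\varphi'(r)\,r^{n-j}g_\varepsilon'(r)^j\d r,\qquad\bar\varphi'(r)=\frac rn\,\Delta\varphi(o)+O(r^3).$$
Again by \eqref{eq:radial}, $g_\varepsilon'\ge0$ and $(g_\varepsilon'/g')^k$ is non-decreasing. This quotient tends to $1$ at infinity, so $0\le g_\varepsilon'\le g'$. Moreover, $g_\varepsilon'\to g'$ on $(0,\infty)$, and $r^{n-j}g'(r)^j=r^{n-jn/k}$.

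The function $r^{1+n-jn/k}$ is integrable at $0$ if and only if $j-k<2k/n$, that is, if and only if $j=k+1$ and $k>n/2$. In case (b), $\bar\varphi'$ has constant sign near $0$, and Fatou's lemma gives the claim. In case (a), put $s=n/k\in(1,2)$. By dominated convergence, the limit is a positive multiple of
$$-\int_0^\infty\bar\varphi'(r)\,r^{-s}\d r=s\int_0^\infty\big(\varphi(o)-\bar\varphi(r)\big)\,r^{-1-s}\d r.$$
The last integral is a positive multiple of $(-\Delta)^{s/2}\varphi(o)$.
\end{proof}

\begin{corollary}\label{cor:high}
Let $k<j\le n$ and let $\oZ\in\Val_j(\Phi^k)$ be rotation invariant. If $j=k+1$ and $k>n/2$, then the distribution in \eqref{eq:zeta} satisfies
$$c\,(-\Delta)^{n/(2k)}\zeta\,(y)=\oZ(G(\cdot-y)),$$
which is a continuous function of $y$. In all other cases, $\oZ=0$.
\end{corollary}
\begin{proof}
For $\rho\in C_c^\infty(\Rn)$ put $\varphi(x)=\langle\zeta,\rho(\cdot-x)\rangle$. Then $\varphi\in C_c^\infty(\Rn)$, and \eqref{eq:zeta} gives
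$$I_\varepsilon(\varphi)=\int_{\Rn}\oZ(G_\varepsilon(\cdot-y))\,\rho(y)\d y.$$
The map $(\varepsilon,y)\mapsto G_\varepsilon(\cdot-y)$ is continuous on $[0,1]\times\Rn$, where $G_0=G$. Hence the right side converges to $\int\oZ(G(\cdot-y))\rho(y)\d y$. In the first case, the claim follows from Lemma~\ref{le:blowup}(a). Otherwise, Lemma~\ref{le:blowup}(b) yields $\langle\zeta,\Delta\rho\rangle=\Delta\varphi(o)=0$ for every $\rho$. Thus $\zeta$ is harmonic with compact support, and so $\zeta=0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Sufficiency was shown at the beginning of this section. For necessity, decompose $\oZ$ by Lemma~\ref{le:polar}. The component of degree $0$ is a constant, and $\oV_{0,\alpha}=\alpha(0)$. Corollary~\ref{cor:low} identifies the components of degrees $1,\ldots,k$. The others vanish by Corollary~\ref{cor:high}.
\end{proof}

\section{Hessian Operators of Degree $k+1$}

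The proof of Theorem~\ref{thm:weak} rests on an inequality for products of eigenvalues. We write $\lambda_I=\prod_{i\in I}\lambda_i$.

\begin{lemma}\label{le:algebra}
If $k\ge2$, $\lambda\in\Gamma_k$, and $1\le i\le n$, then
$$\sum_{|I|=k-1,\ i\notin I}\lambda_I^2\le k\,\sigma_{k-1}(\lambda|i)\,\sigma_{k-1}(\lambda).$$
\end{lemma}
\begin{proof}
For a real vector $\nu$ let $N_l(\nu)=\sigma_l(\nu)^2-\sigma_{l-1}(\nu)\sigma_{l+1}(\nu)$, with $N_0=1$. We use the identities
$$l\sigma_l(\nu)=\sum\nolimits_p\nu_p\,\sigma_{l-1}(\nu|p),\qquad\sigma_l(\nu)=\sigma_l(\nu|p)+\nu_p\,\sigma_{l-1}(\nu|p).$$
They give
\begin{align*}
(l+1)N_l(\nu)-\sigma_l(\nu)^2&=\sum\nolimits_p\nu_p\big(\sigma_{l-1}(\nu|p)\sigma_l(\nu)-\sigma_l(\nu|p)\sigma_{l-1}(\nu)\big)\\
&=\sum\nolimits_p\nu_p^2\,N_{l-1}(\nu|p).
\end{align*}
By induction, $(l+1)N_l(\nu)\ge\sum_{|I|=l}\nu_I^2$. For $\nu=(\lambda|i)$, the second identity also gives
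$$N_{k-1}(\nu)=\sigma_{k-1}(\nu)\sigma_{k-1}(\lambda)-\sigma_{k-2}(\nu)\sigma_k(\lambda).$$
The subtracted term is non-negative, and the lemma follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:weak}}]
Necessity follows from Lemma~\ref{le:blowup}(b), since $G_\varepsilon\to G$ in $\Phi^k$.

Let $n/2<k<n$, and let $\zeta\in C^2_c(\Rn)$ be supported in the interior of a centered ball $B$. We claim that
\begin{equation}\label{eq:holder}
|\oH_\zeta(u)-\oH_\zeta(v)|\le C\,\|\zeta\|_{C^2}\sup\nolimits_{2B}|u-v|^{1/2}
\end{equation}
for smooth $u,v\in\Phi^k$ with $|u|,|v|\le M$ on $3B$. Here and below, $C$ depends only on $n$, $B$, and $M$. We may assume that $\zeta$ is smooth.

As in \cite[Section 5]{TW2}, we work along the segment $w=v+tf$, where $f=u-v$ and $0\le t\le1$. Define divergence free symmetric matrix fields $S$ and $T$ by
$$\tr(SA)=\sigma_{k+1}(A,\Hess\zeta,\Hess w[k-1]),\qquad\tr(TA)=k\,\sigma_k(A,\Hess w[k-1]).$$
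Integration by parts gives
\begin{align*}
\frac1{k+1}\frac{\mathrm d}{\mathrm dt}\oH_\zeta(w)&=\int\zeta\,\sigma_{k+1}(\Hess f,\Hess w[k])\d x\\
&=\int f\,\sigma_{k+1}(\Hess\zeta,\Hess w[k])\d x=-\int_B\langle S\nabla f,\nabla w\rangle\d x.
\end{align*}
At a given point, choose coordinates in which $\Hess w$ is diagonal, with entries $\lambda\in\Gamma_k$. Then $T$ is diagonal with entries $\sigma_{k-1}(\lambda|i)$. By \eqref{eq:kron}, $S_{il}$ is a linear combination of terms $\lambda_I\,\partial_p\partial_q\zeta$ with $|I|=k-1$ and $i\notin I$. Lemma~\ref{le:algebra} therefore implies
$$|\langle S\nabla f,\nabla w\rangle|\le C\,\|\zeta\|_{C^2}\,\langle T\nabla f,\nabla f\rangle^{1/2}\big(|\nabla w|^2\sigma_{k-1}(\Hess w)\big)^{1/2}.$$
By the Cauchy--Schwarz inequality and Lemma~\ref{le:tw}(b), it remains to show that
\begin{equation}\label{eq:energy}
\int_B\langle T\nabla f,\nabla f\rangle\d x\le C\sup\nolimits_{2B}|f|.
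\end{equation}
Let $\chi\ge0$ be a smooth function supported in $2B$ and equal to $1$ on $B$. Since $T$ is divergence free,
$$\int\chi\,\langle T\nabla f,\nabla f\rangle\d x=\frac12\int f^2\tr(T\Hess\chi)\d x-\int\chi f\tr(T\Hess f)\d x.$$
We have $\|T\|\le\tr T\le n\,\sigma_{k-1}(\Hess w)$. As $u$, $v$, and $u+v-w$ are $k$-convex, G\aa rding's inequality gives
$$|\tr(T\Hess f)|\le\tr(T\Hess(u+v))\le k\,\sigma_k(\Hess(u+v)).$$
Now Lemma~\ref{le:tw}(b) proves \eqref{eq:energy}, and hence \eqref{eq:holder}.

By \eqref{eq:holder} and Lemma~\ref{le:tw}(c), $\oH_\zeta$ extends continuously to $\Phi^k$. The extension is linear in $\zeta$, and \eqref{eq:holder} with $v=0$ shows that it defines a distribution of order at most two. The polarization of $\oH_\zeta$ extends by continuity as well and satisfies the hypothesis of Lemma~\ref{le:local}(b). Thus $\oH_\zeta$ is a valuation. It is dually epi-translation invariant by approximation.
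\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:large}}]
The representation follows from Lemmas~\ref{le:polar} and \ref{le:zeta} and Corollaries~\ref{cor:low} and \ref{cor:high}, with $\oY=0$ for $k=n$. Theorem~\ref{thm:weak} gives the converse statement.

Let $k<n$ and $\oZ\ge0$. Then $\oY(u)=\lim_{t\to\infty}t^{-k-1}\oZ(tu)\ge0$. The vector $\lambda=(1-n/k,1,\ldots,1)$ lies in $\Gamma_k$, and
$$\sigma_{k+1}(\lambda)=\binom{n-1}{k}\Big(\frac{n-k-1}{k+1}-\frac{n-k}{k}\Big)<0.$$
Evaluating $\oY$ at $\sum_i\lambda_ix_i^2$ and at $q(x)=|x|^2/2$, we find that $\langle\zeta,1\rangle=0$ and $\oY(q)=0$. For $f\in C_c^\infty(\Rn)$, the function $q+tf$ is convex when $|t|$ is small, so $t\mapsto\oY(q+tf)$ has a local minimum at $0$. Its derivative there is a positive multiple of $\langle\zeta,\Delta f\rangle$. Hence $\zeta$ is harmonic, and thus $\zeta=0$.
\end{proof}

\section{Kinematic Formulas}

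We follow the method of \cite{HMU}, with Proposition~\ref{pr:templates} in place of Theorem~\ref{thm:clm}.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:kin}}]
The case $j=0$ is clear. For $j\ge1$, the left side equals $\sum_i\binom jiL_i(u,v)$, where
$$L_i(u,v)=\int_{\SO(n)}\bar{\oV}_{j,\alpha}\big(u[i],v\circ\vartheta^{-1}[j-i]\big)\d\vartheta.$$
Let $R_i(u,v)$ be the $i$th double integral on the right side. Since $\oM_0$ is the Dirac measure at $o$, we have $L_i=R_i$ for $i=0$ and $i=j$.

Let $0<i<j$. As a function of $u$, the integrand of $L_i$ is a multiple of a homogeneous component of $\oV_{j,\alpha}(\cdot+v\circ\vartheta^{-1})$, and it is jointly continuous in $(u,\vartheta)$. Hence $L_i(\cdot,v)$ is a rotation invariant element of $\Val_i(\Phi^k)$. The same is true of $R_i(\cdot,v)$, which equals $\oV_{i,\beta}$ with
$$\beta(s)=\int_{\Rn}\alpha(\max\{s,|y|\})\d\oM_{j-i}(v;y).$$
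By symmetry, $L_i(u,\cdot)$ and $R_i(u,\cdot)$ are rotation invariant elements of $\Val_{j-i}(\Phi^k)$. By \eqref{eq:retrieve} and \eqref{eq:max},
$$L_i(u_s,u_t)=\alpha(\max\{s,t\})=R_i(u_s,u_t).$$
Applying Proposition~\ref{pr:templates} in each variable in turn gives $L_i=R_i$.
\end{proof}

Letting $\alpha$ decrease to the indicator function of $[0,r]$, we obtain a product formula for the masses of centered balls.

\begin{corollary}
If $0\le j\le k$ and $r\ge0$, then
$$\int_{\SO(n)}\oM_j(u+v\circ\vartheta^{-1};rB^n)\d\vartheta=\sum_{i=0}^j\binom ji\,\oM_i(u;rB^n)\,\oM_{j-i}(v;rB^n)$$
for $u,v\in\Phi^k$.
\end{corollary}

\section{Plurisubharmonic Functions}

In this section $g(r)=\log r$ and $u_t(z)=\log(|z|/t)\vee0$. For smooth functions $\chi_i(\log|z|)$, the mass of $\bigwedge_{i=1}^ndd^c\chi_i(\log|z|)$ on the ball of radius $r$ is $\prod_i\chi_i'(\log r)$. By approximation, $\oM_j^\C(u_t;\cdot)$ is the uniform probability measure on the sphere of radius $t$ for $1\le j\le n$.

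The next estimate is a variant of an inequality of B\l ocki \cite{Blocki}, and we use his argument.

\begin{lemma}\label{le:blocki}
If $1\le j\le n$, $R>0$, and $u\in\cP^n$, then
$$\int_{0<|z|<R}\Big(\log\frac R{|z|}\Big)^j\d\oM^\C_j(u;z)\le j!\,\big(\osc_{|z|\le R}u\big)^j.$$
\end{lemma}
\begin{proof}
By weak continuity we may assume that $u$ is smooth. After adding a constant, $-M\le u\le0$ for $|z|\le R$, where $M$ is the oscillation. For $0<\varepsilon<R$ let $v=\frac12\log((|z|^2+\varepsilon^2)/R^2)$ and $\Omega=\{v<0\}$. For $1\le i\le j$ put $S=(dd^cu)^{i-1}\wedge(dd^cv)^{n-i}$. By Stokes' theorem,
$$\int_\Omega(-v)^i\,dd^cu\wedge S\le\int_\Omega u\,dd^c(-v)^i\wedge S\le iM\int_\Omega(-v)^{i-1}\,dd^cv\wedge S.$$
In the first step, the boundary term vanishes for $i\ge2$ and equals $\int_{\partial\Omega}u\,d^cv\wedge S\le0$ for $i=1$. In the second step we dropped the non-positive term containing $u\,dv\wedge d^cv$. Iterate this inequality, use $\int_\Omega(dd^cv)^n\le1$, and let $\varepsilon\to0$ with Fatou's lemma.
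\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:psh}}]
For $\alpha\in A_j$ put $\oV^\C_{j,\alpha}(u)=\int\alpha(|z|)\d\oM_j^\C(u;z)$. If $\alpha$ vanishes near $0$, this map is continuous by \cite{BT}, is a valuation by Lemma~\ref{le:local}(b), and has the required invariance properties.

For general $\alpha\in A_j$, note that $\log(1/|z|)\le2\log(\varepsilon/|z|)$ when $|z|\le\varepsilon^2<1$. Thus, for small $\varepsilon$, Lemma~\ref{le:blocki} gives
$$\int_{0<|z|\le\varepsilon^2}|\alpha(|z|)|\d\oM^\C_j(u;z)\le C\big(\osc_{|z|\le\varepsilon}u\big)^j.$$
The right side tends to $0$ uniformly on every convergent sequence in $\cP^n$, because such a sequence is equicontinuous at $o$. Hence $\oV^\C_{j,\alpha}$ is well defined, and cutting off $\alpha$ near $0$ shows that it has all the stated properties.

Conversely, by Lemma~\ref{le:polar} we may assume that $\oZ$ is homogeneous of degree $j$ with $1\le j\le2n$. Write $\xi\in\C^{2n}$ as a pair $(a,b)\in\C^n\times\C^n$, so that $e_\xi(z)=\exp(a\cdot z+b\cdot\bar z)$. Real $\xi$ correspond to $b=\bar a$. Fix a real $\xi=(a,\bar a)\ne o$, and for $\eta_i=(a_i,b_i)$ put
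$$P(\eta_2,\ldots,\eta_j)=F(\xi-\eta_2-\cdots-\eta_j,\eta_2,\ldots,\eta_j).$$
By \eqref{eq:covariance}, the entire function $P$ is homogeneous of degree two in each $\eta_i$. It vanishes if $a_i=o$ or $b_i=o$, since then the real and imaginary parts of $e_{\eta_i}$ are pluriharmonic. So $P$ is linear in each of $a_2,\ldots,a_j,b_2,\ldots,b_j$.

Again by \eqref{eq:covariance}, $P$ does not change if $\eta_i$ is replaced by $\eta_i+t\eta$, where $\eta=(a',b')$ is either $\xi$ or some $\eta_l$ with $l\ne i$. The coefficient of $t$ gives
$$P|_{a_i=a'}+P|_{b_i=b'}=0.$$
The first term does not depend on $a_i$ and the second is linear in $a_i$, so both vanish. Thus $P$ is alternating in the $a_i$ and in the $b_i$, and it depends on them only modulo $a$ and $\bar a$, respectively.

In other words, $P$ is a sesquilinear form on $\Lambda^{j-1}(a^\perp)$, evaluated at $a_2\wedge\cdots\wedge a_j$ and $\bar b_2\wedge\cdots\wedge\bar b_j$. Here $a^\perp$ is the Hermitian complement of $a$ in $\C^n$. If $j>n$, this space is zero, so $F=0$ and $\oZ=0$. If $j\le n$, it is an irreducible representation of the stabilizer $\SU(n-1)$ of $a$, which preserves $P$. By Schur's lemma, $P$ is a multiple of the inner product. Since $\SU(n)$ is transitive on spheres, we conclude that
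$$F(\xi_1,\ldots,\xi_j)=\Gram_\C(a_1,\ldots,a_j)\,\psi(|a_1+\cdots+a_j|)$$
for real $\xi_i=(a_i,\bar a_i)$ with non-zero sum, where $\Gram_\C$ is the Hermitian Gram determinant. As in Lemma~\ref{le:gram}, $\psi$ is even and entire, and the formula extends to all real $\xi_i$ by continuity.

The proof of Proposition~\ref{pr:templates} now applies with $g=\log$, $\mathbb S^{2n-1}$, and $\Gram_\C$. The integrals in it are positive because $j\le n$. Hence $\oZ$ is determined by the continuous function $\alpha(t)=\oZ(u_t)$. If $R$ is the radius of the ball in \eqref{eq:bounds}, then
$$|\alpha(t)|\le c\,\big(\log(R/t)\vee0\big)^j.$$
Therefore $\alpha\in A_j$. Since $\oV^\C_{j,\alpha}(u_t)=\alpha(t)$, we obtain $\oZ=\oV^\C_{j,\alpha}$, and $\alpha$ is unique.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Alesker05} S.~Alesker, \emph{Valuations on convex sets, non-commutative determinants, and pluripotential theory}, Adv. Math. 195 (2005), 561--595.

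\bibitem{Alesker19} S.~Alesker, \emph{Valuations on convex functions and convex sets and Monge--Amp\`ere operators}, Adv. Geom. 19 (2019), 313--322.

\bibitem{BT} E.~Bedford and B.~A.~Taylor, \emph{The Dirichlet problem for a complex Monge--Amp\`ere equation}, Invent. Math. 37 (1976), 1--44.

\bibitem{Blocki} Z.~B\l ocki, \emph{Estimates for the complex Monge--Amp\`ere operator}, Bull. Polish Acad. Sci. Math. 41 (1993), 151--157.

\bibitem{CLMdec} A.~Colesanti, M.~Ludwig, and F.~Mussnig, \emph{A homogeneous decomposition theorem for valuations on convex functions}, J. Funct. Anal. 279 (2020), 108573.

\bibitem{CLM1} A.~Colesanti, M.~Ludwig, and F.~Mussnig, \emph{The Hadwiger theorem on convex functions, I}, Geom. Funct. Anal. 34 (2024), 1839--1898.

\bibitem{CLM3} A.~Colesanti, M.~Ludwig, and F.~Mussnig, \emph{The Hadwiger theorem on convex functions, III: Steiner formulas and mixed Monge--Amp\`ere measures}, Calc. Var. Partial Differential Equations 61 (2022), 181.

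\bibitem{CLM4} A.~Colesanti, M.~Ludwig, and F.~Mussnig, \emph{The Hadwiger theorem on convex functions, IV: The Klain approach}, Adv. Math. 413 (2023), 108832.

\bibitem{Garding} L.~G\aa rding, \emph{An inequality for hyperbolic polynomials}, J. Math. Mech. 8 (1959), 957--965.

\bibitem{GW} P.~Goodey and W.~Weil, \emph{Distributions and valuations}, Proc. London Math. Soc. 49 (1984), 504--516.

\bibitem{Hadwiger} H.~Hadwiger, \emph{Vorlesungen \"uber Inhalt, Oberfl\"ache und Isoperimetrie}, Springer, Berlin, 1957.

\bibitem{HMU} D.~Hug, F.~Mussnig, and J.~Ulivelli, \emph{Additive kinematic formulas for convex functions}, arXiv preprint, 2024.

\bibitem{KnoerrSupp} J.~Knoerr, \emph{The support of dually epi-translation invariant valuations on convex functions}, J. Funct. Anal. 281 (2021), 109059.

\bibitem{KnoerrU1} J.~Knoerr, \emph{Unitarily invariant valuations on convex functions}, arXiv:2112.14658.

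\bibitem{KnoerrSing} J.~Knoerr, \emph{Singular valuations and the Hadwiger theorem on convex functions}, arXiv:2209.05158.

\bibitem{KnoerrU2} J.~Knoerr, \emph{A geometric decomposition for unitarily invariant valuations on convex functions}, arXiv:2408.01352.

\bibitem{KnoerrPW} J.~Knoerr, \emph{A Paley--Wiener--Schwartz theorem for smooth valuations on convex functions}, arXiv:2505.22464.

\bibitem{TW2} N.~S.~Trudinger and X.-J.~Wang, \emph{Hessian measures II}, Ann. of Math. 150 (1999), 579--604.

\bibitem{TW3} N.~S.~Trudinger and X.-J.~Wang, \emph{Hessian measures III}, J. Funct. Anal. 193 (2002), 1--23.

\bibitem{TuChen} Q.~Tu and W.~Chen, \emph{Optimal function spaces for the weak continuity of the distributional $k$-Hessian}, arXiv:1804.00790.

\end{thebibliography}

\end{document}
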